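\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\centerline{\bf SMALL DYNAMICAL LIE ALGEBRAS OF SPIN SYSTEMS:}
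\centerline{free fermions, fragmentation and a gap in growth}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}\centerline{\bf ABSTRACT}
We study the Lie algebra $\fg_n$ generated by the translates of finitely many arbitrary local terms of a quantum spin system in a box of side $n$. For a chain we show that either the terms generate, modulo the center, the Lie algebra of a local free fermion system, so that $\dim\fg_n=O(n^2)$, or else $\dim\fg_n\geq cn^4/\log n$. The exponent $4$ is best possible. On a lattice of any dimension we show that a system of subexponential growth is either fermionic or has a strongly fragmented Hilbert space. The second alternative cannot be omitted, as we construct a chain for which $\log\dim\fg_n$ has order $\sqrt n\log n$. This answers, for translation invariant local systems, the question whether small dynamical Lie algebras other than those of free fermions appear when the generators are not Pauli strings.

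\setcounter{section}{-1}
\section{\bf Introduction}

In 2023 Wiersema, K\"okc\"u, Kemper and Bakalov \cite{WKKB} determined the Lie algebras generated by the translates of two-site Pauli strings on a chain of $n$ qubits. An algebra generated in this way by the individual terms of a Hamiltonian is called a {\it dynamical Lie algebra} (DLA for short). DLAs decide questions of controllability, and those of polynomial dimension underlie methods of classical simulation. The dimensions in the list of \cite{WKKB} are linear, quadratic or exponential in $n$, and the quadratic ones come from free fermions. Other interaction graphs are treated in \cite{KWKB}. Aguilar, Cichy, Eisert and Bittel \cite{ACEB} proved that, up to direct sums, every DLA generated by Pauli strings is free-fermionic or exponentially large. See also \cite{CF}, \cite{C} and \cite{GHZ}.

These classifications depend on the fact that two Pauli strings commute or anticommute. The concluding section of \cite{ACEB} asks whether the same restrictions hold for more general generators. Some hypothesis is needed, since other algebras of polynomial dimension arise from permutation symmetry or by restriction to a bounded number of particles \cite{BSK}. We keep the locality and translation invariance of \cite{WKKB}, but we allow arbitrary terms, an arbitrary local dimension and a lattice $\bZ^D$ of any dimension. We write $\fg_n$ for the DLA of a box of side $n$.

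In Section 1 we define fermionic and strongly fragmented systems. We also attach to an element $h$ of a Lie algebra its {\it width}, the largest number of commuting copies of $\mathfrak{su}(2)$ which $h$ rotates. An argument with root strings shows that an element of large width can have few eigenvalues only on modules of polynomial dimension (Lemma \ref{width}).

In Section 2 we prove that a system is fermionic exactly when its generators have finite width. The derived algebra of the infinite system is then a direct sum of finite dimensional simple algebras and real forms of $\mathfrak{sl}(\infty)$, $\mathfrak{so}(\infty)$ and $\mathfrak{sp}(\infty)$ (Theorem \ref{structure}).

Sections 3 and 4 contain the main results. If $\log\dim\fg_n=o(n)$, the system is fermionic or strongly fragmented (Theorem \ref{lattice}). For a chain, with no assumption on fragmentation, either the system is fermionic and $\dim\fg_n$ is $O(n)$ or $\Theta(n^2)$, or $\dim\fg_n\geq cn^4/\log n$ for all large $n$ (Theorem \ref{chain}).

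In Section 5 we construct a chain with $\dim\fg_n=\Theta(n^4)$ and a chain with $\log\dim\fg_n=\Theta(\sqrt n\log n)$. So the exponent $4$ is optimal, and the alternative between polynomial and exponential growth fails for general local terms. We do not know whether the factor $\log n$ in Theorem \ref{chain} can be removed.

\section{\bf Local systems and their Lie algebras}

Fix $D\geq1$ and $d\geq2$, and place a copy of $\bC^d$ at each site of $\bZ^D$. Distances are taken in the maximum norm, and intervals are intervals of integers. A {\it local system} is a family $h_1,\dots,h_m$ of skew-Hermitian operators on the sites $\{0,1\}^D$. When $D=1$ we call it a {\it chain}. Any periodic family of terms of finite range takes this form after the sites are grouped into blocks.

Let $h_{i,x}$ be the translate of $h_i$ by $x$. For $\Lambda\subseteq\bZ^D$ let $\fg_\Lambda$ be the real Lie algebra generated by the $h_{i,x}$ with $x\in\Lambda$, and put $\fg=\fg_{\bZ^D}$. For finite $\Lambda$, the algebra $\fg_\Lambda$ acts on the tensor product $H_\Lambda$ of the sites in $\Lambda+\{0,1\}^D$. We write $\fg_n$ and $H_n$ when $\Lambda=[1,n]^D$. Derived algebras are denoted by a prime and centers by $Z$. Set
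$$q=d^{2^D},\qquad K=mq,\qquad C=8q^2.$$
Each generator has at most $q$ distinct eigenvalues, and $h_{i,x}$ commutes with $h_{j,y}$ if $|x-y|\geq2$.

\begin{DEF}\label{def}
The system is {\it fermionic} if there are a complex inner product space $V$, constants $N,R$, subspaces $V_x$ and skew-Hermitian operators $\kappa_{i,x}$ on $V$, generating a real Lie algebra $\ff$, such that:

F1. The image of $\kappa_{i,x}$ lies in $V_x$, and $\dim V_x\leq N$.

F2. $V_x\perp V_y$ whenever $|x-y|>R$.

F3. The assignment $h_{i,x}\mapsto\kappa_{i,x}$ induces an isomorphism $\fg/Z(\fg)\to\ff/Z(\ff)$.

\noindent The system is {\it strongly fragmented} if there is $c>0$ such that, for all large $n$, every isotypic component of the $\fg_n'$-module $H_n$ has dimension at most $e^{-cn^D}\dim H_n$.
\end{DEF}

\begin{rem}\label{basic}
(i) Second quantization turns $\kappa_{i,x}$ into a quadratic expression in at most $N$ fermionic modes, and by F2 distant terms involve independent modes. The definition concerns the Lie algebra with its generators. It does not say that $H_n$ is a Fock space. Since $\dim Z(\fg_\Lambda)\leq m|\Lambda|$, a fermionic system satisfies $\dim\fg_\Lambda\leq N^2|\Lambda|^2+m|\Lambda|$.

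(ii) In a strongly fragmented system every irreducible invariant subspace is an exponentially small part of $H_n$. Hence the commutant of $\fg_n$ has dimension at least $e^{cn^D}$. These are the properties by which fragmentation is recognized in \cite{SRVKP} and \cite{MM}.
\end{rem}

Let $\Lambda$ be finite. The algebra $\fg_\Lambda$ is compact, so it is the direct sum of its center and its simple ideals. Let $p_\fs$ be the projection onto a simple ideal $\fs$. The {\it support} of $\fs$ is
$$S(\fs)=\{x\in\Lambda\mid p_\fs(h_{i,x})\neq0\hbox{ for some }i\}.$$
If $J\subseteq\Lambda$ and $\ft$ is a simple ideal of $\fg_J$, we write $\ft\prec\fs$ when $p_\fs(\ft)\neq0$.

A nonzero finite dimensional unitary $\fg_\Lambda$-module $W$ is {\it admissible} if each generator has at most $q$ distinct eigenvalues on it. Put
$$\beta_x(W)=\sum_{i=1}^m\big(|\operatorname{Spec}(h_{i,x}|_W)|-1\big).$$
Nonempty finite subsets $A,B$ of the imaginary axis satisfy $|A+B|\geq|A|+|B|-1$, so
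\begin{equation}\label{load}
\beta_x(W_1\otimes W_2)\geq\beta_x(W_1)+\beta_x(W_2).
\end{equation}
An irreducible module $W$ is the tensor product of a character and irreducible $\fs$-modules $W_\fs$, on which $\fg_\Lambda$ acts through $p_\fs$. We call $\fs$ {\it active} in $W$ if $W_\fs$ is nontrivial. Nonzero submodules and tensor factors of admissible modules are admissible.

\begin{lem}\label{support}
(i) $S(\fs)$ is nonempty and connected by steps of length $1$.

(ii) The simple ideals of $\fg_\Lambda$ with support in $J\subseteq\Lambda$ have total dimension at most $\dim\fg_J$.

(iii) In an irreducible admissible module, each point lies in the supports of fewer than $K$ active ideals.

(iv) If $\ft\prec\fs$, then $S(\ft)\subseteq S(\fs)$. If $I\subseteq J\subseteq\Lambda$ and $\fe$ is a simple ideal of $\fg_I$, then $\fe\prec\fs$ if and only if $\fe\prec\ft\prec\fs$ for some simple ideal $\ft$ of $\fg_J$.
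\end{lem}

\begin{proof}
A simple algebra is not generated by two nonzero commuting subalgebras, which gives (i). In (ii), $\fg_J$ projects onto the sum of the ideals in question. Part (iii) follows from (\ref{load}), since $\beta_x(W)<K$ and $\beta_x(W_\fs)\geq1$ when $\fs$ is active and $x\in S(\fs)$. For (iv), the kernel of $p_\fs$ on $\fg_J'$ is the sum of the simple ideals $\ft\not\prec\fs$. This proves the second assertion. If $\ft\prec\fs$ and $[h_{i,x},\ft]\neq0$, then $p_\fs([h_{i,x},\ft])\neq0$, which proves the first.
\end{proof}

We say that $h$ {\it rotates} a subalgebra isomorphic to $\mathfrak{su}(2)$ if it normalizes it without centralizing it. The {\it width} $w_\fk(h)$ of an element $h$ of a real Lie algebra $\fk$ is the supremum of the numbers of pairwise commuting subalgebras of $\fk$ rotated by $h$. For a module $V$ put
$$\rk_V(h)=\min_{\lambda\in\bC}\operatorname{rank}(h|_V-\lambda).$$
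For compact simple $\fs$, let $V_\fs$ be the defining module if $\fs$ is classical, and the complex adjoint module otherwise. In all cases $(\dim V_\fs)^2\leq248\dim\fs$.

\begin{lem}\label{width}
Let $\fk$ be a compact Lie algebra and $h\in\fk$.

(i) $w_\fk(h)=\sum_\fs w_\fs(p_\fs h)$, the sum being over the simple ideals.

(ii) If a unitary $\fk$-module $V$ is faithful on $\fk'$, then $w_\fk(h)\leq\rk_V(h)$.

(iii) If $\fk=\fs$ is simple, then $\rk_{V_\fs}(h)\leq248\,w_\fs(h)$.

(iv) If $\fk=\fs$ is simple, $w_\fs(h)>C$, and $h$ has at most $q$ distinct eigenvalues on an irreducible unitary module $W$, then $\dim W\leq(\dim\fs)^C$.
\end{lem}

\begin{proof}
(i) A subalgebra of $\fs$ rotated by $p_\fs h$ is rotated by $h$. Conversely, a subalgebra rotated by $h$ has a nonzero projection to some $\fs$, and every such projection is rotated by $p_\fs h$. Commuting subalgebras have commuting projections.

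(ii) Let $\ft_1,\dots,\ft_w$ commute and be rotated by $h$. Decompose $V$ under $\mathbb Rh+\sum\ft_j$. On an irreducible summand where exactly $r$ of the $\ft_j$ act nontrivially, $h$ has at least $r+1$ eigenvalues, so $h-\lambda$ has rank at least $r$. Each $\ft_j$ acts nontrivially on some summand.

(iii) Put $h$ in a Cartan subalgebra. It rotates the copy of $\mathfrak{su}(2)$ attached to any root $\alpha$ with $\alpha(h)\neq0$. So $h\neq0$ has positive width, which settles the exceptional types. For the classical types use the standard coordinates $\epsilon_j$. Choose a maximal collection of disjoint pairs $\{j,l\}$ for which a root $\epsilon_j\pm\epsilon_l$ does not vanish on $h$. The corresponding subalgebras commute, so there are at most $w=w_\fs(h)$ pairs. In type $A$ the other coordinates of $h$ are equal, and $\rk(h)\leq2w$. In types $B,C,D$ at most one of them is nonzero, and $\rk(h)\leq4w+2$.

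(iv) The rank of $\fs$ is at least $w_\fs(h)$, so $\fs$ is classical. By (ii), $\rk_{V_\fs}(h)>8q^2$. Let $\lambda$ be the highest weight of $W$. Every root has a Weyl conjugate which does not vanish on $h$. The root string through the corresponding conjugate of $\lambda$ shows that
$$|\langle\lambda,\alpha^\vee\rangle|\leq q-1\quad\hbox{for all roots }\alpha.$$

In type $A$ there are $q$ disjoint pairs of unequal coordinates of $h$. Suppose that $\lambda$ also has $q$ such pairs. After a permutation they are the same pairs. Transposing them independently gives a sum of $q$ sets with two elements, hence at least $q+1$ eigenvalues. So $\lambda$ is constant outside fewer than $2q$ coordinates, and we take the constant to be $0$.

In types $B,C,D$ the element $h$ has at least $2q+1$ nonzero coordinates. Suppose that $\lambda$ has as many. Using the Weyl group, move both sets to the first $2q+1$ places. Changing signs in pairs $\{j,2q+1\}$, arrange that the first $2q$ terms of $\lambda(h)$ are positive multiples of $\sqrt{-1}$. Changing the first $2j$ signs, for $0\leq j\leq q$, now gives $q+1$ eigenvalues. So $\lambda$ has at most $2q$ nonzero coordinates.

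In all types the coordinates of $\lambda$ are therefore integers whose absolute values have sum at most $2q^2$. Thus $W$ occurs in a tensor product of at most $2q^2$ copies of $V_\fs$ and $V_\fs^*$, and $\dim V_\fs\leq\dim\fs$.
\end{proof}

We call a simple ideal $\fs$ of $\fg_\Lambda$ {\it light} if $w_\fs(p_\fs h_{i,x})\leq C$ for all $i$ and all $x\in\Lambda$, and {\it heavy} otherwise. By Lemma \ref{width}(iv), in every irreducible admissible module $W$ we have
\begin{equation}\label{heavy}
\dim W_\fs\leq(\dim\fs)^C\quad\hbox{for heavy }\fs.
\end{equation}

\section{\bf Decomposition of a system of finite width}

In the next two lemmas we assume that every $h_i$ has finite width in $\fg$. We first pass to operators of bounded rank. The use of an ultraproduct for this purpose is familiar from finitary linear groups \cite{H}. The decomposition which follows is known for complex locally reductive finitary algebras (see \cite{DP}). We give the proof because its details are needed for F2.

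\begin{lem}\label{limit}
There are an inner product space $V$, a number $N\geq1$, skew-Hermitian operators $\kappa_{i,x}$ of rank at most $N$ whose images span $V$, and a faithful representation $\rho$ of $\fg'$ on $V$ such that
\begin{equation}\label{rel}
[\kappa_{i,x},\kappa_{j,y}]=\rho([h_{i,x},h_{j,y}]),\qquad[\kappa_{i,x},\rho(u)]=\rho([h_{i,x},u])\quad(u\in\fg').
\end{equation}
\end{lem}

\begin{proof}
Let $\rho_n$ be the representation of $\fg_{[-n,n]^D}$ on the direct sum of the $V_\fs$ over its simple ideals. The weights of $V_\fs$ lie in the convex hull of the roots, so $\|\rho_n(u)\|\leq2\|u\|$. On each $V_\fs$ subtract from $\rho_n(h_{i,x})$ an eigenvalue of greatest multiplicity. The resulting operators have bounded norm, and by Lemma \ref{width}(i),(iii) their rank is at most $248\,w_\fg(h_i)$.

Let $\kappa_{i,x}$ and $\rho(u)$ be the limits of these operators and of $\rho_n(u)$ on a nonprincipal Hilbert space ultraproduct. The rank bound and (\ref{rel}) pass to the limit. If $J$ is finite and $0\neq u\in\fg_J'$, then $\ad u$ has a nonzero eigenvalue $z$ on $\fg_J'\otimes\bC$. For large $n$ the representation $\rho_n$ is faithful on $\fg_J'$, so $2\|\rho_n(u)\|\geq|z|$. Hence $\rho(u)\neq0$. By (\ref{rel}), $\rho(u)$ is a Lie polynomial in the $\kappa_{i,x}$, so we may restrict to the span of their images.
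\end{proof}

For finite $J$ let $\ff_J$ and $\cR_J$ be the real Lie algebra and the complex associative algebra generated by the $\kappa_{i,x}$ with $x\in J$. Let $\ff$ and $\cR$ be their unions. Let $V_J$ be the span of the images of these generators. The finite dimensional $*$-algebra $\cR_J$ contains the orthogonal projection $e_J$ onto $V_J$.

\begin{lem}\label{irred}
$V$ is an orthogonal direct sum of irreducible $\ff$-submodules. An infinite dimensional irreducible submodule $U$ has the following properties.

(i) For every finite $J$ there are a finite $I\supseteq J$ and an irreducible $\ff_I$-submodule $U_1$ of $U$ with $e_JU\subseteq U_1$ and $\dim U_1>N^2$.

(ii) Every finite subset of $\rho(\fg')|_U$ lies in a finite dimensional compact simple subalgebra of it.

(iii) $\rho(\fg')v$ is infinite dimensional for $0\neq v\in U$.
\end{lem}

\begin{proof}
Let $U$ be any submodule and $v\in V_J$. The component of $v$ orthogonal to $e_JU\subseteq U$ lies in $V_J$, so it is orthogonal to $U$. Thus $V=U\oplus U^\perp$, and the first assertion follows.

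(i) Enlarge $J$ so that $\dim e_JU>N^2$. The space $e_JU$ is irreducible under $e_J\cR e_J$. Being finite dimensional, it is irreducible under $e_J\cR_Ie_J$ for some finite $I\supseteq J$. So $e_J$ is nonzero on just one summand in a decomposition of $e_IU$ into irreducible $\cR_I$-modules. Let $U_1$ be this summand.

(ii) Suppose that two or more simple ideals of $\ff_I$ are active in $U_1$. Some generator has two eigenvalues on a nontrivial tensor factor of least dimension. Its rank on $U_1$ is then at least $\sqrt{\dim U_1}>N$, a contradiction. So $\ff_I'|_{U_1}$ is simple. The elements of $\ff_I'|_U$ which kill $U\cap U_1^\perp$ form an ideal acting faithfully on $U_1$. This ideal is therefore simple or zero, and it contains $\ff_J'|_U$. The latter is nonzero for large $J$, and $\rho(\fg')=\bigcup\ff_J'$.

(iii) By irreducibility $\rho(\fg')U=U$ and $\rho(\fg')v\neq0$. Since the operators have finite rank, $\rho(\fg')|_U$ is infinite dimensional. By (ii) there are compact simple subalgebras of arbitrarily large dimension which do not kill $v$. But a compact simple group with a nontrivial orbit of dimension $c$ has dimension at most $c(c+1)/2$.
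\end{proof}

Recall that a Lie algebra is {\it finitary} if it has a faithful representation by operators of finite rank. By a theorem of Baranov \cite{B}, a simple finitary complex Lie algebra of countably infinite dimension is isomorphic to $\mathfrak{sl}(\infty)$, $\mathfrak{so}(\infty)$ or $\mathfrak{sp}(\infty)$. We can now state the result of this section.

\begin{thm}\label{structure}
A local system is fermionic if and only if every $h_i$ has finite width in $\fg$. In that case $\fg'$ is a direct sum of simple ideals, which form finitely many orbits under translation. Each of them is finite dimensional or is a real form of $\mathfrak{sl}(\infty)$, $\mathfrak{so}(\infty)$ or $\mathfrak{sp}(\infty)$.
\end{thm}

\begin{proof}
If the system is fermionic, F3 identifies $\fg'$ with $\ff'$, compatibly with the action of the generators. So $w_\fg(h_i)\leq N$ by Lemma \ref{width}(ii).

Assume conversely that the widths are finite. By Lemma \ref{irred}, the image of $\fg'$ on an irreducible summand of $V$ is finite dimensional semisimple, or is simple with simple finitary complexification. Each element of $\fg'$ acts nontrivially on only finitely many summands. The ideal which it generates therefore embeds as an ideal in a finite subdirect product of simple algebras, and so is a direct sum of simple ideals. Hence $\fg'$ is a direct sum of simple ideals, and Baranov's theorem gives their types. Being perfect, they are ideals of $\fg$. A generator fails to commute with only finitely many of them, and each of them fails to commute with some generator. So there are finitely many orbits.

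For each infinite dimensional simple ideal $\fs$ choose an irreducible summand $U_\fs$ on which it acts nontrivially. The other ideals kill $U_\fs$. For finite dimensional $\fs$ put $U_\fs=\fs\otimes\bC$, and let $\kappa_{i,x}$ and $\rho$ act on it by $\ad h_{i,x}$ and $\ad$. Replace $V$ by the orthogonal sum of the $U_\fs$, and let $V_x$ be the span of the images of $\kappa_{1,x},\dots,\kappa_{m,x}$. The ranks remain bounded, so F1 holds. Also $\rho$ remains faithful and satisfies (\ref{rel}). Since $\fg$ and $\ff$ are unions of reductive algebras, their centers are the centralizers of their derived algebras. So both quotients in F3 are identified with the algebra of derivations of $\fg'$ generated by the $\ad h_{i,x}$.

It remains to show that $\kappa_{j,y}\kappa_{i,x}=0$ when $|x-y|$ exceeds a constant. On the finite dimensional $U_\fs$ this holds because there are finitely many orbits. Consider the other $U_\fs$, and first take $x=0$. Only finitely many of them matter. In each, choose $I$ and $U_1$ by Lemma \ref{irred}(i) with $J=\{0\}$. For large $|y|$ the operator $\kappa_{j,y}$ commutes with $\ff_I$ and has rank less than $\dim U_1$, so it kills $U_1$.

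To pass to general $x$ it suffices to prove the translation invariant criterion
$$\kappa_{j,y}\kappa_{i,x}|_{U_\fs}=0\quad\Longleftrightarrow\quad\dim[h_{j,y},[h_{i,x},\fs]]<\infty.$$
Write $a,b$ for the restrictions of $\kappa_{j,y},\kappa_{i,x}$, so that $(ab)^*=ba$. For $u\in\rho(\fs)|_{U_\fs}$,
$$[a,[b,u]]=abu+uba-aub-bua.$$
The last two terms range over a finite dimensional space, which gives one implication. If the left side ranges over a finite dimensional space, applying it to a vector $v$ shows that $\rho(\fs)bav$ is finite dimensional. Then $bav=0$ by Lemma \ref{irred}(iii).
\end{proof}

\section{\bf On systems of subexponential growth}

A subalgebra rotated by a generator can be copied at many distant places, and the copies act independently on $H_n$. By (\ref{heavy}), heavy ideals of small dimension can account for only a few of these copies at a time. This leads to the following criterion.

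\begin{pro}\label{criterion}
Suppose that for $n$ in an infinite set we are given sets $\cA_n$ of simple ideals of $\fg_n$ with the following properties.

(a) No point lies in the supports of more than $K_1$ members of $\cA_n$, where $K_1$ is independent of $n$.

(b) The space $H(\cA_n)$ of vectors in $H_n$ killed by all simple ideals outside $\cA_n$ has dimension at least $e^{-o(n^D)}\dim H_n$.

(c) For every $\varepsilon>0$ there is $L$ such that $\log_2\dim\fs\leq\varepsilon|S(\fs)|$ whenever $\fs\in\cA_n$ and $S(\fs)$ has diameter greater than $L$.

\noindent Then the system is fermionic.
\end{pro}

\begin{proof}
By Theorem \ref{structure} it is enough to get a contradiction from $w_\fg(h_i)=\infty$. Let $f_n(\ell)$ be the sum of $n^{-D}|S(\fs)|$ over those $\fs\in\cA_n$ whose support has diameter $\ell$. By (a), $\sum_\ell f_n(\ell)\leq K_1$. Pass to a subsequence along which $f_n$ converges pointwise to a function $f$, and choose $\ell_0$ with $\sum_{\ell>\ell_0}f(\ell)<1/4$.

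Put $C_1=\max(C,\dim\fg_{\ell_0+1})$. Choose $T>K_1C_1$ commuting subalgebras $\ft_1,\dots,\ft_T$ rotated by $h_i$. They lie in $\fg_J$ for some $J=[-r,r]^D$. Put
$$\delta=\min_j\frac{\dim\ft_jH_J}{\dim H_J}>0,\qquad c=\frac1{2(4r+3)^D}.$$
Choose $\varepsilon>0$ with $\theta:=2^{CK_1\varepsilon}(1-\delta/2)^c<1$, and then $L\geq\ell_0$ as in (c). Let $\cB$ consist of the heavy members of $\cA_n$ whose support has diameter greater than $L$.

For large $n$, at least $n^D/2$ points $y$ satisfy $J+y\subseteq[1,n]^D$ and lie in the support of no member of $\cA_n$ with diameter in $(\ell_0,L]$. Among them choose a set $Y$ of at least $cn^D$ points at mutual distance at least $2r+2$.

Let $y\in Y$. A member $\fs$ of $\cA_n\setminus\cB$ with $y\in S(\fs)$ is light or has support of diameter at most $\ell_0$. By Lemma \ref{support}(ii), $w_\fs(p_\fs h_{i,y})\leq C_1$ in both cases. So at most $K_1C_1$ of the translates of $\ft_1,\dots,\ft_T$ by $y$ have a nonzero projection to a member of $\cA_n\setminus\cB$. Choose a translate $\ft(y)$ which has none.

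The space $H(\cA_n)$ is a $\fg_n$-module. On each of its irreducible summands $W$, the algebra $\bigoplus_{y\in Y}\ft(y)$ acts only on the factor $B=\bigotimes_{\fs\in\cB}W_\fs$. By (\ref{heavy}), (c) and (a),
$$\log_2\dim B\leq C\varepsilon\sum_{\fs\in\cB}|S(\fs)|\leq CK_1\varepsilon n^D.$$
So at most $CK_1\varepsilon n^D$ of the $\ft(y)$ act nontrivially on any irreducible $\bigoplus\ft(y)$-submodule of $H(\cA_n)$.

Let $P_y$ be the orthogonal projection onto $\ft(y)H_n$. We have shown that $H(\cA_n)$ lies in the spectral subspace where $\sum P_y\leq CK_1\varepsilon n^D$. The $P_y$ act on disjoint sets of sites, and their normalized traces $\tau(P_y)$ are at least $\delta$. Therefore
$$\frac{\dim H(\cA_n)}{\dim H_n}\leq2^{CK_1\varepsilon n^D}\tau\big(2^{-\sum P_y}\big)\leq2^{CK_1\varepsilon n^D}(1-\delta/2)^{|Y|}\leq\theta^{n^D}.$$
This contradicts (b).
\end{proof}

\begin{thm}\label{lattice}
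A local system on $\bZ^D$ with $\log\dim\fg_n=o(n)$ is fermionic or strongly fragmented.
\end{thm}

\begin{proof}
Suppose that it is not strongly fragmented. Along a sequence of $n$ there are $\fg_n'$-isotypic components of dimension $e^{-o(n^D)}\dim H_n$. Let $\cA_n$ be the set of simple ideals acting nontrivially on the chosen component. Then (b) of Proposition \ref{criterion} holds, and (a) follows from Lemma \ref{support}(iii). If $S(\fs)$ has diameter $\ell$, then $|S(\fs)|\geq\ell+1$ and $\dim\fs\leq\dim\fg_{\ell+1}$ by Lemma \ref{support}(i),(ii). This gives (c).
\end{proof}

Together with Remark \ref{basic} this yields the following alternative.

\begin{cor}
Suppose that the commutant of $\fg_n$ on $H_n$ has dimension $e^{o(n^D)}$. Then either the system is fermionic and $\dim\fg_n=O(n^{2D})$, or there is $c>0$ such that $\dim\fg_n\geq e^{cn}$ for infinitely many $n$.
\end{cor}

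\begin{rem}
In no dimension can $o(n)$ be replaced by $O(n)$ in Theorem \ref{lattice}. Take all traceless skew-Hermitian operators on the bonds parallel to one axis. Then $\fg_n$ is a sum of $n^{D-1}$ copies of $\mathfrak{su}(d^{n+1})$, and $H_n$ is isotypic.
\end{rem}

\section{\bf On the classification of chains of small growth}

In this section $D=1$, and all index sets are intervals. Supports are then intervals too. We shall show that, below the growth $n^4/\log n$, a simple ideal with a long support extends over the whole chain.

\begin{lem}\label{restrict}
Let $\fs$ be a simple ideal of $\fg_\Lambda$.

(i) The rank of $\fs$ is at least $|S(\fs)|/4$. So each nontrivial $\fs$-module has dimension greater than $|S(\fs)|/4$.

(ii) If $I\subseteq\Lambda$ and $|I\cap S(\fs)|\geq2$, then $\fg_I$ has a simple ideal $\ft\prec\fs$ with $S(\ft)=I\cap S(\fs)$.
\end{lem}

\begin{proof}
Let $S(\fs)=[a,b]$, and let $\fa_x$ be the span of the $p_\fs(h_{i,x})$.

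(i) For $a\leq x<b$ we have $[\fa_x,\fa_{x+1}]\neq0$, since otherwise two nonzero commuting subalgebras would generate $\fs$. The nonzero semisimple algebras $p_\fs(\fg_{[x,x+1]}')$ with $x=a,a+3,\dots$ commute. So the rank is at least $\max(1,\lfloor(|S(\fs)|+1)/3\rfloor)$.

(ii) By Lemma \ref{support}(iv) and symmetry we may assume that $I$ is an initial segment of $\Lambda$. If $b\in I$, then $p_\fs(\fg_I)=\fs$ and the claim is clear. Otherwise $I\cap S(\fs)=[a,c]$ with $a<c<b$. Let $\mathfrak j$ be the ideal of $p_\fs(\fg_I)$ generated by $\fa_c$. The subalgebra generated by $\mathfrak j$ and the $\fa_x$ with $x>c$ is normalized by all generators, so it equals $\fs$. Since $\fa_a$ is not central, $[\fa_a,\mathfrak j]\neq0$. Hence both $\fa_a$ and $\fa_c$ project nontrivially to some simple ideal of $p_\fs(\fg_I)$. The corresponding ideal of $\fg_I$ has support $[a,c]$.
\end{proof}

\begin{lem}\label{ends}
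Let $k\geq2$ and let $V$ be a finite dimensional unitary $\fg_{[u_0,v]}$-module. Let $F\subseteq(u_0,v-k+1]$. Suppose that for each $a\in F$ some simple ideal of $\fg_{[a-1,v]}$ with support $[a,v]$ acts nontrivially on $V$. Then, with $f=\min(|F|,k/4)$,
$$\dim V\geq\frac{fk}4\quad\hbox{and}\quad\sum_{i=1}^m\rk_V(h_{i,v})\geq f.$$
\end{lem}

\begin{proof}
For $u_0\leq u\leq v-k+1$, call a simple ideal $\ft$ of $\fg_{[u,v]}$ {\it long} if its support contains $[v-k+1,v]$. The $\fg_{[u,v]}$-module $\ft V$ is a direct sum of modules $U\otimes M$, where $U$ is a nontrivial irreducible $\ft$-module and $M$ is a module for the complementary ideal. The sum $\nu(\ft)$ of the numbers $\dim M$ is the number of nontrivial irreducible $\ft$-summands of $V$.

Let $\ft$ be long. Then $\dim U>k/4$. Moreover, if $p_\ft(h_{i,v})\neq0$, then $h_{i,v}-\lambda$ has rank at least $\dim M$ on $U\otimes M$ for every $\lambda$. So we are done if some $M$ has dimension greater than $k/4$.

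Otherwise every long ideal of $\fg_{[u,v]}$ or $\fg_{[u+1,v]}$ acts trivially on these modules $M$. In particular, for fixed $u$ the spaces $\ft V$ with $\ft$ long are mutually orthogonal. Let $N(u)$ be the sum of $\nu(\ft)$ over the simple ideals of $\fg_{[u,v]}$ with support $[u,v]$.

Let $u\leq v-k$, and let $\ft$ be a simple ideal of $\fg_{[u,v]}$ with support $[u,v]$ or $[u+1,v]$. By Lemma \ref{restrict}(ii), $\fg_{[u+1,v]}$ has a simple ideal $\ft_1\prec\ft$ with support $[u+1,v]$. It acts nontrivially on each $U$ and trivially on each $M$. So $\ft V$ contains at least $\nu(\ft)$ nontrivial irreducible $\ft_1$-summands. It follows that $N(u+1)\geq N(u)$, with strict inequality if $u+1\in F$. Thus $N(v-k+1)\geq|F|$. Adding the two estimates above over the orthogonal spaces $\ft V$, for $u=v-k+1$, completes the proof.
\end{proof}

\begin{pro}\label{full}
Suppose that $\liminf_n(\log n)\,n^{-4}\dim\fg_n=0$. Then there is $\ell_1$ such that, for every $n$, the support of each simple ideal of $\fg_n$ has at most $\ell_1$ points or equals $[1,n]$.
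\end{pro}

\begin{proof}
Suppose not. By symmetry we may assume that there are arbitrarily long supports which miss the left endpoint. By Lemma \ref{restrict}(ii), for every $\ell\geq2$ we can fix a simple ideal of $\fg_{[0,\ell]}$ with support $[1,\ell]$. We call its translates {\it tails of length} $\ell$. The tail with support $[a,b]$ is an ideal of $\fg_{[a-1,b]}$, and we say that it occupies the sites $[a-1,b+1]$.

A {\it pattern} in $\Lambda$ is a finite set $\cP$ of tails which occupy disjoint sets of sites and whose intervals $[a-1,b]$ lie in $\Lambda$, together with a probability measure $\mu$ on $\cP$. A $\fg_\Lambda$-module {\it excites} $E\subseteq\cP$ if it has an irreducible $\bigoplus_{\fe\in\cP}\fe$-submodule on which all members of $E$ act nontrivially. If a module excites $E$, so does one of its irreducible $\fg_\Lambda$-summands. If $W_1\otimes W_2$ excites $E$, then $E\subseteq E_1\cup E_2$, where $W_j$ excites $E_j$.

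Put $C_2=248mC$ and $\ell_0=12\cdot4^KC_2$. We prove the following for $0\leq r\leq K$.

\smallskip
$(*_r)$ {\it There is a pattern in some $\Lambda$, with all tails of length at least $\ell_0$, such that every admissible $\fg_\Lambda$-module $W$ exciting a set of measure at least $1-4^{-r}$ has $\beta_x(W)\geq r$ for some $x\in\Lambda$.}
\smallskip

\noindent The module $H_\Lambda$ excites the whole of any pattern and has $\beta_x<K$, so $(*_K)$ is a contradiction.

The statement $(*_0)$ is trivial. Let $r<K$ and let $(\cP,\mu)$ be a pattern in $[1,L]$ satisfying $(*_r)$. Put $\delta=4^{-r}$ and
$$M=\lceil A\log_2n\rceil,\qquad R=3LM,\qquad k=\lfloor n/5\rfloor.$$
Here $A$, depending only on $\delta$ and $C$, is so large that
\begin{equation}\label{M}
e^{-M\delta^2/8}<n^{-4}\quad\hbox{and}\quad4C\log_2n\leq\delta M/2
\end{equation}
for all $n\geq2$. By hypothesis we can choose $n$ with
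\begin{equation}\label{n}
k>\max(R,\ell_0)\quad\hbox{and}\quad\dim\fg_n<10^{-5}k^4/R.
\end{equation}
Put $\Lambda=[-3k,k+R]$. It has at most $n$ points, so $\dim\fg_\Lambda\leq n^4$. Let $\fe_\ell$ be the tail with support $[1-\ell,0]$.

\smallskip
{\it Step 1. For some $\ell\in[k,2k)$, every simple ideal $\fs$ of $\fg_\Lambda$ with $\fe_\ell\prec\fs$ satisfies $[0,R]\subseteq S(\fs)$.}

Suppose not. For $0\leq j\leq k$ let $\mathcal T_j$ be the set of simple ideals of $\fg_{[-2k-j,\,k+R-j]}$ whose support has its right endpoint in $[0,R)$. By Lemma \ref{support}(iv), for each $\ell\in[k,2k)$ there is $\ft\in\mathcal T_j$ with $\fe_\ell\prec\ft$. Let $f_\ft\leq k$ be the number of these $\ell$ with $\fe_\ell\prec\ft$. Lemma \ref{ends}, with $v=0$, gives $\dim V_\ft\geq kf_\ft/16$. Since $\sum f_\ft\geq k$,
$$\sum_{\ft\in\mathcal T_j}\dim\ft\geq\frac{k^2}{248\cdot256}\sum_{\ft\in\mathcal T_j}f_\ft^2\geq10^{-5}k^3.$$
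Translate $\mathcal T_j$ by $j$. As $j$ runs over the multiples of $R$ in $[0,k]$, we obtain disjoint sets of simple ideals of $\fg_{[-2k,k+R]}$. This contradicts (\ref{n}). Fix $\fe=\fe_\ell$ as in Step 1.

\smallskip
{\it Step 2. There are translates $(\cP_j,\mu_j)$ of $(\cP,\mu)$ by integers $o_j\in3L(j-1)+[1,L]$, $1\leq j\leq M$, such that the measure $\bar\mu=M^{-1}\sum\mu_j$ has the following property. If $W$ is an irreducible admissible $\fg_\Lambda$-module and one factor $W_\fs$ excites $E_1\subseteq\bigcup\cP_j$, then $\bar\mu(E_1)\leq\delta/2$.}

If $\fs$ is heavy, then $|E_1|\leq\log_2\dim W_\fs\leq4C\log_2n$ by (\ref{heavy}). Each tail has measure at most $1/M$, so (\ref{M}) gives the claim for any choice of the $o_j$.

Let $\fs$ be light. By Lemma \ref{width}(iii), $\sum_i\rk_{V_\fs}(h_{i,v})\leq C_2$ for all $v\in\Lambda$. Consider the tails $\ft\prec\fs$ of a given length $\ell\geq\ell_0$ whose supports begin in a given interval of $\lceil\ell/2\rceil$ points. Let $v$ be the least of their right endpoints. Cut them off at $v$ by Lemma \ref{restrict}(ii), and apply Lemma \ref{ends} to $V_\fs$ with $\lceil\ell/2\rceil$ in place of $k$. Since $\ell/8>C_2$, there are at most $C_2$ such tails. Hence, of $L$ consecutive translates of a member of $\cP$, at most $3C_2L/\ell_0\leq\delta L/4$ are $\prec\fs$.

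Choose the $o_j$ independently and uniformly. The variables $\mu_j\{\ft\mid\ft\prec\fs\}$ lie in $[0,1]$ and have mean at most $\delta/4$. By Hoeffding's inequality, their average exceeds $\delta/2$ with probability at most $e^{-M\delta^2/8}$. There are at most $n^4$ simple ideals, so by (\ref{M}) one choice works for all light $\fs$. Every member of $E_1$ is $\prec\fs$, and Step 2 follows.

\smallskip
{\it Step 3.} The tail $\fe$ and the members of the $\cP_j$ occupy disjoint sets of sites. They form a pattern in $\Lambda$, in which we give $\fe$ the mass $1/2$ and use $\bar\mu/2$ on the rest. Let an admissible module $W$ excite a set $E$ of measure at least $1-\delta/4$. We may assume that $W$ is irreducible. We have $\fe\in E$ and $\bar\mu(E)\geq1-\delta/2$.

Since $\fe$ acts nontrivially, there is an active $\fs$ with $\fe\prec\fs$. Write $W=W_\fs\otimes W_2$. By Step 2, $W_2$ excites a set $E_2$ with $\bar\mu(E_2)\geq1-\delta$. So $\mu_j(E_2)\geq1-\delta$ for some $j$, and $(*_r)$ gives a point $x\in[0,R]$ with $\beta_x(W_2)\geq r$. By Step 1, $\beta_x(W_\fs)\geq1$. Now (\ref{load}) gives $\beta_x(W)\geq r+1$, which proves $(*_{r+1})$.
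\end{proof}

\begin{thm}\label{chain}
For a chain the following are equivalent:

(i) the chain is fermionic;

(ii) $\dim\fg_n=O(n^2)$;

(iii) $\liminf_n(\log n)\,n^{-4}\dim\fg_n=0$.

\noindent When they hold, $\fg_n$ is for large $n$ the direct sum of a center of dimension $O(n)$, of $O(n)$ simple ideals of bounded dimension, and of a bounded number of classical simple ideals of rank $\Theta(n)$. Moreover, $\dim\fg_n$ is $O(n)$ or $\Theta(n^2)$.
\end{thm}

\begin{proof}
Remark \ref{basic}(i) gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Assume (iii), take $\ell_1$ from Proposition \ref{full}, and consider the infinitely many $n>\ell_1$ with $\dim\fg_n\leq n^4$.

By Lemma \ref{support}(iii), fewer than $K$ ideals with support $[1,n]$ are active in any irreducible summand of $H_n$. The set of these active ideals has at most $(n^4+1)^K$ possible values. Choose a value for which the corresponding summands have the greatest total dimension. Let $\cA_n$ be its union with the set of all simple ideals whose support has at most $\ell_1$ points. Then $\dim H(\cA_n)\geq(n^4+1)^{-K}\dim H_n$. Condition (a) of Proposition \ref{criterion} holds with $K_1=K+\dim\fg_{2\ell_1+1}$, and (c) holds since $\dim\fg_n\leq n^4$. So the chain is fermionic.

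By Theorem \ref{structure} and Lemma \ref{width}, the number of ideals with support $[1,n]$ is at most $\sum_iw_\fg(h_i)<\infty$. Their ranks are at least $n/4$ by Lemma \ref{restrict}(i), and are $O(n)$ by (ii). The other ideals are described by Lemma \ref{support}(ii). Finally, if ideals with support $[1,n]$ occur for infinitely many $n$, they occur for all $n\geq2$ by Lemma \ref{restrict}(ii).
\end{proof}

\section{\bf Construction of small chains which are not fermionic}

Our examples come from rewriting rules, a standard source of fragmentation (see \cite{BGKL}). The device of a single shuttling head, enforced by forbidding certain adjacent letters, is taken from Hamiltonian complexity \cite{AGIK}.

Take a finite alphabet and declare some ordered pairs of letters {\it legal}. A word is legal if all its adjacent pairs are. A {\it move} $u\leftrightarrow v$ consists of two distinct legal words with the same length, the same first letter and the same last letter. Given finitely many moves, take as generators, at every position, a basis of $\mathfrak u(2)$ acting on the span of $u,v$ and killing the other words in that window. After grouping the letters into blocks of fixed size, this is a chain. The algebra $\fg_n$ is generated by all windows in a word of length $N=\Theta(n)$.

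Cut a word at its illegal pairs. A move takes place inside one of the resulting factors and preserves the cuts. So the span of the equivalence class of the word is the tensor product of the spans of the classes of its factors, and each generator acts on at most one of these. The {\it type} of a class of legal factors is its restriction to the smallest interval containing all windows in which moves occur. The type, which includes the position of this interval, determines the action of all generators. A Lie polynomial in the generators which vanishes on every type vanishes on $H_n$. Hence
\begin{equation}\label{types}
\dim\fg_n\leq\sum_{\text{types }X}|X|^2.
\end{equation}

\begin{exa}
Take the alphabet $\{0,1\}$, the legal pairs $00,01,11$ and the single move $001\leftrightarrow011$. Each interval of length $\ell\geq3$ carries one type, namely $\{0^a1^{\ell-a}\mid1\leq a<\ell\}$. It occurs in the words which have only $1$'s to its left and only $0$'s to its right. The generators act on its span as $\mathfrak u(\ell-1)$. This gives a simple ideal $\mathfrak{su}(\ell-1)$. Different intervals give different ideals, since different generators project nontrivially. With (\ref{types}) we obtain $\dim\fg_n=\Theta(n^4)$.
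\end{exa}

For the second example a letter is a {\it label} together with a {\it bit}. The labels are $\mathsf A,\mathsf B,\mathsf C,\mathsf E$ and $\mathsf S_{e,c}$ with $e,c\in\{0,1\}$. A pair is legal if its bits are not both $1$ and its labels are one of
$$\mathsf{AA},\ \mathsf{AB},\ \mathsf{BB},\ \mathsf{BS},\ \mathsf{SC},\ \mathsf{CC},\ \mathsf{CE},\ \mathsf{EE}.$$
The moves keep the bits and change the labels as follows, whenever all subscripts lie in $\{0,1\}$:

\smallskip
M1. $\mathsf{BS}_{e,c}\mathsf{CC}\leftrightarrow\mathsf{BBS}_{e,c+\sigma}\mathsf C$, where $\sigma$ is the third bit.

M2. $\mathsf{BS}_{e,c}\mathsf{CEE}\leftrightarrow\mathsf{BS}_{e+1-\sigma,c'}\mathsf{CCE}$, where $\sigma$ is the fourth bit.

M3. $\mathsf{ABBS}_{1,c}\mathsf C\leftrightarrow\mathsf{AABS}_{0,c'}\mathsf C$.
\smallskip

\noindent Here $c$ and $c'$ are independent. The block $\mathsf B\cdots\mathsf{BSC}\cdots\mathsf C$ crawls along the word, and it becomes longer each time it meets a bit $1$.

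\begin{thm}
The chain defined by M1--M3 satisfies $\log\dim\fg_n=\Theta(\sqrt n\log n)$.
\end{thm}

\begin{proof}
Consider a class of legal factors in which some move occurs. Let $p,s,r$ be the positions of the first $\mathsf B$, of $\mathsf S_{e,c}$ and of the last $\mathsf C$. Let $b(x)$ be the number of bits $1$ up to position $x$. All moves preserve
\begin{equation}\label{inv}
r-b(r)-p-e.
\end{equation}
No two bits $1$ are adjacent, so each of $p,r$ determines the other up to a bounded error. The move M1 also preserves $c-b(s)$. So $b(s)$ varies by at most $1$ during a run of moves M1.

We claim that the type contains $O(\sqrt n)$ bits $1$. If M2 or M3 never occurs, then $p$ and $r$ stay in bounded ranges. The other of these two moves occurs only for $s$ in a bounded range. So $b(s)$ stays in a bounded range, and the type contains $O(1)$ bits $1$.

Suppose that both occur. From any word of the class follow a sequence of moves which uses both, and stop as soon as both have been used. Along the way $p$ and $r$ change by a bounded amount. During the last run of moves M1 the letter $\mathsf S$ travels from near one of $p,r$ to near the other. Hence $b(r)-b(p)\leq C_0$ in every word of the class, for an absolute constant $C_0$.

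Let $[r_0,r_1]$ be the range of $r$, and let $x_1<x_2<\cdots$ be the positions of the bits $1$ in $(r_0,r_1]$. When $r=x_j$, (\ref{inv}) gives $r-p\geq j$. So $x_j-x_{j-C_0}\geq j$ for $j>C_0$, and there are $O(\sqrt n)$ positions $x_j$. By (\ref{inv}) again, $p$ is never smaller than its value at $r=r_0$ by more than $1$. This proves the claim. There are thus $n^{O(\sqrt n)}$ types, each with $O(n^3)$ words, and (\ref{types}) gives the upper bound.

For the lower bound let $N$ be large and put $k=\lfloor\sqrt N/3\rfloor$. Divide the middle half of $[1,N]$ into $2k$ intervals of length at least $\sqrt N/2$. Put one bit $1$ in every second interval, and let all other bits be $0$. This can be done in at least $(\sqrt N/2)^k$ ways. Let $X$ be the class of the word with these bits and with labels $\mathsf{ABBS}_{0,0}\mathsf{CE}\cdots\mathsf E$. In $X$ we have $r-p=3+e+b(r)\leq k+4$, so $[p,r]$ contains at most one bit $1$.

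From a word of $X$ with $e=0$, $s=r-1$ and $r\leq N-2$, we can increase $r$ by $1$ and restore the conditions $e=0$, $s=r-1$. First apply M2. If $\sigma=1$, take $c'=0$ and apply M1 once. If $\sigma=0$, take $c'=1$, move $\mathsf S$ left to $p+2$, apply M3 with $c'=0$, and move $\mathsf S$ right to $r-1$. Hence $r$ takes every value from $5$ to $N-1$.

The projection onto the left side of the first move M2 has rank one on $\bC X$, because its window determines $r,s,e,c$ and so also $p$. Suppose that the projection $P_w$ onto a word lies in the complexified image of $\fg_n$. If $T=|v\rangle\langle u|$ is a move taking $w$ to $w'$, then $[T,P_w]=|w'\rangle\langle w|$. The image is closed under adjoints, so it also contains $P_{w'}$. By connectedness the image is $\mathfrak{gl}(\bC X)$.

Thus $X$ gives a simple ideal $\mathfrak{su}(|X|)$ of $\fg_n$. The generators M2 which project nontrivially to it record every bit in the middle half. Different choices of bits therefore give different ideals, and $\dim\fg_n\geq(\sqrt N/2)^k$.
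\end{proof}

Neither of these two chains is fermionic. By Theorem \ref{lattice}, both are strongly fragmented.

\end{document}
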